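\documentclass[12pt]{article}
\usepackage{cite,amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}}
\begin{document}
\title{\bf Exact Massless Vector Modes in the 5D Standing Wave Braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study a minimally coupled gauge field in the 5D standing wave braneworld with
increasing warp factor. The time-averaged equation used in earlier work has no
normalizable zero mode. We prove that the exact Maxwell equations do have such
modes when the wave has a suitable high frequency and a critical amplitude. Their
dispersion is linear, and their speed can be brought arbitrarily close to that of
light. They mediate a long-range force between currents on the brane, but not a
Coulomb force.
\end{abstract}

\vskip 0.5cm

A brane can describe our world only if it binds the fields that propagate in the
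bulk. In 5D warped models \cite{brane} gravity alone binds scalars and gravitons,
but not gauge bosons: the massless solution of the Maxwell equations is constant
along the extra dimension, and its norm is the length of that dimension \cite{Po}.
The usual remedies change the gauge dynamics. They use a confining bulk
\cite{DSh}, a dilaton \cite{KT}, tuned bulk and brane masses \cite{Mass}, or
non-minimal couplings to curvature \cite{Curv}. Recent consistency conditions for
warped product metrics restrict such constructions further \cite{End}.

Gogberashvili and Singleton \cite{Wave} proposed a time-dependent alternative, in
which the bulk carries a standing wave of the metric and of a phantom scalar. We
write their metric in the slightly more general form
\begin{equation}\label{metric}
ds^2=e^{2a|r|}\Big(dt^2-\sum_{i=1}^3e^{u_i}dx_i^2\Big)-dr^2~,\qquad
u_1+u_2+u_3=0~,
\end{equation}
with $a>0$. From now on $a=1$ and $z=e^{-|r|}\in(0,1]$. Dots and primes denote
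$\partial_t$ and $\partial_z$, and $\av{\cdot}$ is the average over one period.

The functions $u_i(t,z)$ change the Ricci tensor of AdS$_5$ only by multiples of
$\Box u_i$ in $R^i_i$ and by $-\frac14\sum_i\partial u_i\partial u_i$ in the
$(t,r)$ block. The bulk Einstein equations therefore hold if
\begin{equation}\label{ueq}
\ddot u_i=u_i''-3u_i'/z~,
\end{equation}
and if the phantom fields are the components of $\vec u/2$ in the plane
$\sum u_i=0$. As in the original model, the kinks at $r=0$ must be supported by
sources on the brane. The standing wave solution of (\ref{ueq}) is \cite{Wave}
\begin{equation}\label{u}
u=\frac{b}{\sqrt\omega}\,f(z)\sin\omega t~,\qquad
f=z^2\left[C_1J_2(\omega z)+C_2Y_2(\omega z)\right]~.
\end{equation}
We keep both Bessel functions and fix $C_1,C_2$ by $f(1)=\sin\varphi$ and
$f'(1)=-\omega\cos\varphi$. For $\varphi=0$ the brane lies at a node and is
exactly flat. Otherwise its metric differs from the flat one by
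$O(\omega^{-1/2})$. We consider two waves:
\begin{equation}\label{waves}
\text{I:}\quad u_1=u_2=u~,\quad u_3=-2u~;\qquad\qquad
\text{II:}\quad u_j(t)=u\Big(t+\frac{2\pi j}{3\omega}\Big)~.
\end{equation}
Wave I is that of \cite{Wave}. Wave II needs two phantom fields and treats the
three directions alike.

Gogberashvili, Midodashvili and Midodashvili \cite{GMM} argued that wave I traps
massless gauge bosons, and their argument was taken over in \cite{Later,Review}.
It averages the Maxwell equations over time, which gives for the zero mode profile
\begin{equation}\label{averaged}
\partial_r\big(e^{2r}\partial_r\rho\big)=V\rho~,\qquad
V=\sum_i\big(\av{e^{-u_i}}-1\big)p_i^2~,\qquad \partial_r\rho|_{r=0}=0~.
\end{equation}
This problem has no normalizable solution. Jensen's inequality gives $V\ge0$, so a
solution with $\rho(0)>0$ never decreases. The solution that is regular on the
brane and the solution that decays at infinity, which were identified in
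\cite{GMM}, are different functions. The numerical profile shown in \cite{Review}
starts from $\partial_r\rho=-2\rho$ and so violates the condition at the brane.

In this Letter we show that massless vector modes nevertheless exist, through a
resonance that averaging discards. Let $\vartheta$ be a rational number whose
reduced denominator is not divisible by 4, let $0\le\varphi<\pi/2$, and put
\begin{equation}\label{param}
\omega=(N+\vartheta)\pi~,\qquad \tau_1=\tan\varphi~,\qquad
\tau_0=\tan\Big(\varphi+\frac\pi4+\pi\vartheta\Big)~,\qquad
\Delta=\tau_1-\tau_0~,
\end{equation}
\begin{equation}\label{speed}
\frac1{c^2}=\frac{3\,(15+8\tau_0\tau_1+7\tau_1^2)(15-8\tau_0\tau_1+23\tau_0^2)}
{100\,\Delta^2(1-\tau_0\tau_1)}-\frac75~.
\end{equation}
Assume that $-\infty<\tau_0<0$ and that (\ref{speed}) is positive. We prove that
{\it for every sufficiently large integer $N$ there is an amplitude $b_N$, with
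$b_N\to b_*=8\sqrt\Delta$ as $N\to\infty$, at which the following holds.
\begin{enumerate}
\item[(i)] For all small momenta $\vec p\neq0$ the exact Maxwell equations have
solutions $e^{i(Et+\vec p\cdot\vec x)}A_\mu(t,|r|)$, with $A_\mu$ periodic in $t$,
normalizable and of finite energy per unit brane volume. Their frequencies are
real,
\[
E=v\,|\vec p\,|+O(p^2)~,\qquad v=v(\vec p/|\vec p\,|)>0~.
\]
There are two such branches for wave I and three for wave II.
\item[(ii)] As $N\to\infty$, the speeds $v$ for wave I tend to $c$ and
$c\,|p_3|/|\vec p\,|$. For wave II two branches become transverse, with speed $c$
in every direction, and the speed of the third tends to zero.
\item[(iii)] As $\vec p\to0$ and then $N\to\infty$, the oscillating part of $A_i$
disappears and its profile tends to $e^{-3|r|}$, both in norm and on the brane.
\end{enumerate}}
\noindent The frequency $E$ is defined only modulo $\omega$. Statement (iii) shows
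that the modes really are slow plane waves, and not relabelled heavy ones.

For example, a brane at a node with $\omega=(N+\frac12)\pi$ has $\tau_0=-1$,
$\tau_1=0$, $b_*=8$ and $c^2=10/157$. Along the line $\tau_0=-1$, Eq.
(\ref{speed}) gives $c^{-2}=1.015$ at $\tau_1=1$ and $c^{-2}=0.22$ at $\tau_1=2$.
The allowed values of $\vartheta$ are dense, so $c$ can be made arbitrarily close
to 1.

\medskip

We start from the action $-\frac14\int d^5x\sqrt g\,F_{MN}F^{MN}$ and take fields
even in $r$, in the gauge $A_r=0$. For the solutions in (i) the Maxwell equations
are the stationarity conditions of the Hermitian form
\begin{multline}\label{S}
\mathcal S=\int_0^1\frac{dz}z\Big\langle
\sum_ie^{-u_i}\big(|A_i'|^2-|DA_i-ip_iA_t|^2\big)\\
+\sum_{i<j}e^{-u_i-u_j}|p_iA_j-p_jA_i|^2-|A_t'|^2\Big\rangle~,
\end{multline}
where $D=\partial_t+iE$. Its natural boundary condition $A_\mu'(t,1)=0$ is the
matching condition on the brane. The $r$-component of the Maxwell equations is not
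lost. It holds at $z=1$ by this condition, and its $z$-derivative vanishes by the
identity $\partial_M\partial_N(\sqrt gF^{MN})=0$ and the other four equations.

Let $\|h\|^2=\int_0^1\av{|h|^2}dz/z$. Since $dz/z=|dr|$, this is the norm used in
\cite{GMM}. Let $H$ be the space of functions of $z$ with $h(0)=0$ and norm
$\|h'\|<\infty$. Such functions obey $|h(z)|\le z\|h'\|$, and $H$ is compactly
embedded in $L^2(dz/z)$. The Kaluza--Klein modes without the wave,
\begin{equation}
e_k=\sqrt2\,\frac{zJ_1(m_kz)}{J_1(m_k)}~,\qquad J_0(m_k)=0~,\qquad
m_k=\Big(k-\frac14\Big)\pi+O(1/k)~,
\end{equation}
form an orthonormal basis of $L^2(dz/z)$, with $\|e_k'\|=m_k$ and $e_k(1)=\sqrt2$.

Put $\theta=\omega(1-z)+\varphi$. The standard asymptotics of Bessel functions
\cite{DLMF} give, uniformly on $(0,1]$,
\begin{equation}\label{fas}
f=z^{3/2}\sin\theta+O(\omega^{-1})~,\quad
f'/\omega=-z^{3/2}\cos\theta+O(\omega^{-1})~,\quad f'/z=O(\omega)~.
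\end{equation}
They also give, boundedly and pointwise as $k\to\infty$,
\begin{equation}\label{eas}
\frac{e_k}{\sqrt{2z}}-\cos m_k(1-z)\to0~,\qquad
\frac{e_k'}{m_k\sqrt{2z}}-\sin m_k(1-z)\to0~.
\end{equation}
Below, $C$ denotes constants independent of $N$.

\medskip

We first treat $\vec p=0$. Then $A_t$ decouples, and after a shift of time each
$A_i$ is governed by
\begin{equation}\label{q}
q=\int_0^1\frac{dz}z\av{e^{-u}\big(|A'|^2-|DA|^2\big)}~,
\end{equation}
with $b$ replaced by $2b$ for the third component in wave I. Every smooth periodic
field has a unique decomposition
\begin{equation}\label{split}
A=\rho(z)+e^{u/2}\phi~,\qquad
\phi=\sum_{n\ne0}\phi_ne^{in\omega t}~,\qquad \phi_n=\sum_kc_{nk}e_k~.
\end{equation}
Write $s=e^{-u/2}$. Substituting (\ref{split}), integrating by parts and using
(\ref{ueq}), we find exactly $q=q_0+q_1+q_2+q_3$, where
\begin{align}
q_0&=\int\frac{dz}z\av{s^2}\big(|\rho'|^2-E^2|\rho|^2\big)
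+\sum_{n,k}\big[m_k^2-(n\omega+E)^2\big]|c_{nk}|^2~,\nonumber\\
q_1&=2\,\re\int\frac{dz}z\Big[\bar\rho'\av{s\phi'-s'\phi}
-\bar\rho\av{2iE\dot s\phi+E^2s\phi}\Big]~,\nonumber\\
q_2&=\frac14\int\frac{dz}z\av{(u'^2-\dot u^2)|\phi|^2}~,\label{qs}\\
q_3&=\frac12\av{u'|\phi|^2}\Big|_{z=1}-\int\frac{dz}z\av{\frac{u'}z|\phi|^2}~.
\nonumber
\end{align}

The condition on $\vartheta$ removes small divisors, a device familiar from the
theory of periodic radial waves \cite{Sch}. It keeps $k-\frac14-|n|(N+\vartheta)$
a fixed distance from zero. Hence, for large $N$, all $k\ge1$ and all $n\neq0$,
\begin{equation}\label{gap}
\delta_{nk}\equiv\big|m_k-|n|\omega\big|\ge d>0~,
\end{equation}
with $d$ independent of $N$. Let $X$ be the Hilbert space with the norm
\begin{equation}
\|A\|_X^2=\|\rho'\|^2+\sum_{n,k}\lambda_{nk}|c_{nk}|^2~,\qquad
\lambda_{nk}=|m_k^2-n^2\omega^2|~.
\end{equation}
We have $\lambda_{nk}\ge\delta_{nk}|n|\omega$,
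$m_k^2\le\lambda_{nk}+n^2\omega^2$ and
$\sum_k\lambda_{nk}^{-1}\le C\ln\omega/\omega$. So for $\|A\|_X\le1$
\begin{equation}\label{est}
\|\phi\|^2\le\frac C\omega~,\qquad
\sum_n\frac{\|\phi_n'\|^2}{|n|}\le C\omega~,\qquad
\av{|\phi|^2}\big|_{z=1}\le C\,\frac{\ln\omega}\omega~.
\end{equation}
By (\ref{fas}), $u=O(\omega^{-1/2})$, while $\dot u$, $u'$ and $u'/z$ are
$O(\omega^{1/2})$. It follows that $q_2$ is bounded and that
$q_3=O(\omega^{-1/2}\ln\omega)$. Next, the function $s-1+u/2$ has Fourier
coefficients $O(\omega^{-1}n^{-2})$ and bounded first derivatives. Together with
$\av\phi=0$ and (\ref{est}) this gives
\begin{equation}\label{q1}
q_1=\re\int\frac{dz}z\Big[-\bar\rho'\av{u\phi'-u'\phi}
+2iE\bar\rho\av{\dot u\phi}\Big]+O(\omega^{-1/2})~,
\end{equation}
which is also bounded. Thus $q$ is represented by a bounded operator $L_N(b,E)$ on
$X$. It is self-adjoint for real $b$ and $E$. It extends analytically to complex
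values, and all our estimates are uniform on bounded sets of them.

\medskip

We now show that $L_N$ converges in operator norm. Put $k=|n|N+j$ and use
$\lambda_{nk}^{1/2}c_{nk}$, labelled by $(n,j)$, as coordinates. This embeds $X$
in one fixed space $H\oplus\ell^2$. For a fixed label,
\begin{equation}
m_k-|n|\omega\to\mu_{nj}=\Big(j-\frac14-|n|\vartheta\Big)\pi~.
\end{equation}
The diagonal entries of $q_0$ converge to
$(\mu_{nj}-E\,\mathrm{sgn}\,n)/|\mu_{nj}|$. The convergence is uniform in $(n,j)$,
because their $E$-dependent parts are $O(1/\delta_{nk})$. On the missing labels
$k\le0$ we define $L_N$ by these limiting entries. This adds a decoupled block,
which is invertible for small $E$. Also $\av{s^2}\to1$ uniformly.

If $\|A\|_X\le1$ and $\phi$ contains only modes with $|n|\delta_{nk}\ge R$, then
\begin{equation}
\omega\|\phi\|^2\le R^{-1}~,\qquad
\omega^{-1}\|\phi'_{\pm1}\|^2\le R^{-1}+\omega^{-1}~.
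\end{equation}
The corresponding rows and columns of $q_1+q_2$ therefore have norm
$O(R^{-1/2}+\omega^{-1/2})$. The remaining labels lie in a finite set independent
of $N$. So it is enough to find the limit for finitely many fixed labels, and the
limit of $q_1+q_2$ is a compact operator.

Only the harmonics $n=\pm1$ enter the leading term of (\ref{q1}). The same is true
of $q_2$. Indeed,
\begin{equation}\label{pot}
u'^2-\dot u^2=\tfrac12b^2\omega z^3(\cos2\theta-\cos2\omega t)+O(1)~,
\end{equation}
and by (\ref{eas}) a mode with fixed label $(n,j)$ oscillates in $z$ as
$e^{\pm in\theta}$. By the Riemann--Lebesgue lemma the first term of (\ref{pot})
survives only between harmonics with $n=n'$ and $|n|+|n'|=2$. The second survives
only if $|n-n'|=2$ and $|n|=|n'|$. The harmonics $|n|\ge2$ thus decouple in the
limit, in a diagonal block that is invertible for small $E$.

For $n=\pm1$, Eq. (\ref{eas}) gives
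$z^{-1/2}e_{N+j}\simeq P_j\sin\theta+Q_j\cos\theta$, where
\begin{equation}
(P_j,Q_j)=\sqrt2\,(-\sin\psi_j,\cos\psi_j)~,\qquad
\psi_j=\mu_{1j}(1-z)-\varphi~.
\end{equation}
These pairs are the complete set of eigenfunctions, with eigenvalues $\mu_{1j}$,
of the self-adjoint operator $\mathcal D(P,Q)=(-Q',P')$ on $L^2(dz)$ with the
boundary conditions
\begin{equation}\label{bc}
P(0)=\tau_0Q(0)~,\qquad P(1)=\tau_1Q(1)~.
\end{equation}
The two harmonics are therefore described by envelopes $\chi=(P,Q)$ and
$\tilde\chi=(\tilde P,\tilde Q)$ in the form domain of $\mathcal D$:
\begin{equation}\label{env}
\phi\simeq\sqrt{\frac z\omega}\,\Big[(P\sin\theta+Q\cos\theta)\sin\omega t
-i(\tilde P\sin\theta+\tilde Q\cos\theta)\cos\omega t\Big]~.
\end{equation}
In $\phi'$ only $\theta$ is differentiated at leading order. From (\ref{fas}) and
(\ref{env}) we get, in $L^2(dz/z)$,
\begin{equation}
\av{u\phi'-u'\phi}\to\tfrac12bz^2Q\quad\text{strongly},\qquad
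\av{\dot u\phi}\to-\tfrac i4bz^2\tilde P\quad\text{weakly}.
\end{equation}
Weak convergence suffices for the second term of (\ref{q1}), since it is paired
with $\rho$ and the embedding of $H$ is compact. The limit of $q_2$ follows by
inserting (\ref{pot}) and (\ref{env}) and averaging over $\theta$ and $\omega t$.
The envelope of $\phi_{\pm1}$ is $\mp\frac i2(\chi\pm\tilde\chi)$, and on it $q_0$
tends to the form of $\mathcal D\mp E$. Collecting terms, we find that
$L_N\to L_\infty$ in norm. Apart from the decoupled block, $L_\infty$ represents
\begin{multline}\label{limit}
q_\infty=\int_0^1dz\Big[\frac{|\rho'|^2-E^2|\rho|^2}z
-\frac{bz}2\,\re\big(\bar\rho'Q-E\bar\rho\tilde P\big)
+\frac{b^2z^3}{32}\big(|Q|^2-|\tilde P|^2\big)\Big]\\
+\frac12(\chi,\mathcal D\chi)+\frac12(\tilde\chi,\mathcal D\tilde\chi)
-E\,\re\,(\chi,\tilde\chi)~.
\end{multline}
Time averaging keeps only the first term of (\ref{limit}). The oscillating field
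(\ref{env}) is small, but its gradients are large, and it contributes at the same
order.

\medskip

The limiting problem can be solved at small $E$. The operator $L_\infty(b,0)$ is a
diagonal operator with entries $\pm1$ plus a compact one, so it is invertible
unless it has a null vector. Varying the envelopes in (\ref{limit}) gives
\begin{align}
Q'&=-E\tilde P~,& P'&=E\tilde Q+\tfrac12bz\rho'-\tfrac1{16}b^2z^3Q~,\nonumber\\
\tilde P'&=EQ~,& \tilde Q'&=-EP+\tfrac12bEz\rho-\tfrac1{16}b^2z^3\tilde P~,
\label{odes}
\end{align}
with the conditions (\ref{bc}) on both pairs.

At $E=0$ both $Q$ and $\tilde P$ are constant, and varying $\rho$ gives
$\rho'=bz^2Q/4$. The boundary conditions then require
\begin{equation}
\Big(\frac{b^2}{64}-\Delta\Big)Q=0~,\qquad
\Big(1-\frac{\tau_1}{\tau_0}+\frac{b^2\tau_1}{64}\Big)\tilde P=0~.
\end{equation}
The second bracket is positive, so $\tilde\chi=0$. If $Q=0$, all fields vanish.
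Hence for $b\ge0$ a null vector exists only at $b=b_*$, where it is unique up to a
factor:
\begin{equation}\label{null}
w_*:\qquad\rho=\frac{b_*}{12}z^3~,\qquad Q=1~,\qquad P=\tau_0+\Delta z^4~,
\qquad\tilde\chi=0~.
\end{equation}

We use the Lyapunov--Schmidt reduction. For $(b,E)$ near $(b_*,0)$ and large $N$,
the compression of $L_N$ to $w_*^\perp$ is invertible. Let $\Sigma_N(b,E)$ be the
stationary value of the form on $w_*+w_*^\perp$. It vanishes exactly when $L_N$
has a null vector. It is analytic, real for real arguments, and converges to
$\Sigma_\infty$ with all its derivatives. It is even in $E$, because complex
conjugation of $A$ reverses $E$ and fixes $w_*$. From (\ref{limit}) and
(\ref{null}),
\begin{equation}
\partial_b\Sigma_\infty(b_*,0)
=\int_0^1dz\Big(-\frac{z\rho'}2+\frac{b_*z^3}{16}\Big)=-\frac{b_*}{64}\neq0~.
\end{equation}
So $\Sigma_N(b,0)$ has exactly one zero $b_N$ near $b_*$, and $b_N\to b_*$. The
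kernel of $L_N(b_N,0)$ is spanned by a real periodic field $\Psi$, which tends to
$w_*$. At amplitudes in a compact set not containing $b_*$, the operator
$L_N(b,0)$ is invertible for large $N$.

Write $\Sigma_N(b_N,E)=-K_NE^2+O(E^4)$, so that $K_N$ tends to the corresponding
coefficient $K$ of $\Sigma_\infty$. At first order in $E$ only the tilded fields
are corrected. Equations (\ref{odes}) and (\ref{bc}) give
$\tilde\chi=E(\tilde P_1,\tilde Q_1)$, with
\begin{gather}
\tilde P_1=z+\alpha~,\qquad
\tilde Q_1=\frac\alpha{\tau_0}-\tau_0z-\Delta\alpha z^4-\frac7{15}\Delta z^5~,
\nonumber\\
\alpha=\frac{\tau_0\,(1+\tau_0\tau_1+\frac7{15}\tau_1\Delta)}
{\Delta\,(1-\tau_0\tau_1)}~.
\end{gather}
Second-order perturbation theory in (\ref{limit}) then yields
\begin{align}
K&=\|\rho\|^2+\frac12\int_0^1dz
\Big[\Big(P-\frac{b_*}2z\rho\Big)\tilde P_1+\tilde Q_1\Big]\nonumber\\
&=\frac{2\Delta}{27}-\frac{8\Delta}{45}
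+\frac\alpha2\Big(\tau_0+\frac1{\tau_0}-\frac{8\Delta}{15}\Big)
=\frac{\|\rho\|^2}{c^2}~,\label{K}
\end{align}
where $\|\rho\|^2=2\Delta/27$ and $c$ is given by (\ref{speed}). Thus $K_N>0$ for
large $N$, and the kinetic term of the mode has the correct sign.

It remains to see that a null vector $w$ of $L=L_N$ is an ordinary solution. Time
translations $T_h$ act unitarily on $X$. The operator $T_hLT_{-h}$ is $L$ with a
shifted $u$, so it is smooth in $h$ in operator norm. Choose a finite-rank
operator $\Pi$, built from vectors with finitely many harmonics, such that $L+\Pi$
is invertible. Then
\begin{equation}\label{smooth}
T_hw=\big[T_h(L+\Pi)T_{-h}\big]^{-1}T_h\Pi w
\end{equation}
is smooth in $h$, so all time derivatives of $w$ lie in $X$. By (\ref{est}) the
field is a smooth function of $t$ with values in $H$. It is therefore normalizable,
has finite energy, and satisfies the field equation and the condition at the brane.

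\medskip

We now fix a large $N$, set $b=b_N$ and restore the momentum. We take each $A_i$
in its own copy of $X$, and $A_t$ in the space with norm $\|A_t'\|$. The form
(\ref{S}) is bounded there. The only new point is the pairing of $A_t$ with
$\dot\phi$. It is controlled by
$\sum n^2\omega^2m_k^{-2}|c_{nk}|^2\le C\|A\|_X^2$ and by the boundedness of
multiplication by $s$ on $H$ at fixed $N$.

At $E=\vec p=0$ the form is block diagonal, and the $A_t$ block is $-1$. Its null
vectors are $A_i=\xi_i\Psi_i$, where $\Psi_i$ is the appropriate time translate of
$\Psi$. For wave II all three $\xi_i$ are free. For wave I we must set $\xi_3=0$,
since that block has amplitude $2b_N$ and is invertible.

The reduction used above now gives a Hermitian matrix $\mathcal R(E,\vec p\,)$
acting on $\xi$. Its null vectors give the solutions of (\ref{S}), and
(\ref{smooth}) applies to them as well. To second order, $\vec p$ enters in two
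ways: directly through the magnetic term, and through the field $A_t$ sourced by
$p_ie^{-u_i}\dot\Psi_i$. Define
\begin{equation}\label{W}
W_i=\int_z^1\frac{dy}y\,e^{-u_i}\dot\Psi_i~,\qquad\text{so that}\qquad
\dot W_i=-\frac{e^{-u_i}\Psi_i'}z
\end{equation}
by the equation for $\Psi_i$. With $h=iA_t$, the relevant part of (\ref{S}) is
$-\|h'\|^2+2\,\re\int dz\av{\bar h'\sum p_i\xi_iW_i}$. It is stationary at
$h'=z\sum p_i\xi_iW_i$. Terms of order $Ep_i$ are absent, since the first-order
corrections in $E$ and in $\vec p$ lie in different blocks. Therefore
\begin{equation}\label{R}
\mathcal R=\mathcal M(\vec p\,)-K_NE^2+O\big((|E|+|\vec p\,|)^3\big)~,
\end{equation}
\begin{equation}\label{M}
\xi^\dagger\mathcal M\xi=\int_0^1dz\,\Big\langle
\frac1z\sum_{i<j}e^{-u_i-u_j}|p_i\xi_j\Psi_j-p_j\xi_i\Psi_i|^2
+z\Big|\sum_ip_i\xi_iW_i\Big|^2\Big\rangle~.
\end{equation}

The matrix $\mathcal M$ is positive definite for $\vec p\neq0$. If the first term
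of (\ref{M}) vanishes, then $\xi_i\Psi_i=p_i\Theta$ for some function
$\Theta(t,z)$. If the second also vanishes, (\ref{W}) gives
$\Theta'\sum p_i^2e^{-u_i}=0$. Since $\Theta=0$ at $z=0$, it follows that $\xi=0$.

Let $K_Nv_l^2p^2$ be the ordered eigenvalues of $\mathcal M$, with $v_l>0$. By
(\ref{R}), the $l$-th eigenvalue of $\mathcal R$ changes sign as the real variable
$E$ crosses an interval of length $O(p^2)$ around $v_l|\vec p\,|$. It therefore
has a real zero in that interval. If several of these zeros coincide, the kernel
has the corresponding dimension. This proves (i).

Statement (iii) follows from $\Psi\to w_*$, from (\ref{null}), and from the first
and last estimates in (\ref{est}). It also shows that the first term of (\ref{M})
tends to $\|\rho\|^2|\vec p\times\vec\xi\,|^2$.

The second term of (\ref{M}) tends to zero. To see this, note that the reflection
$t\to\pi/\omega-t$ preserves $u$. Since $\Psi$ is unique and its slow part $\rho$
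is nonzero, $\Psi$ is even under this reflection, and so $\av{W_i}=0$. Then
(\ref{W}) gives
\begin{equation}
\int_0^1dz\,z\av{W_i^2}
=\sum_{n\neq0}\frac{\|(e^{-u}\Psi')_n\|^2}{n^2\omega^2}\le\frac C\omega~.
\end{equation}
Here we used $e^{-u}\Psi'=s^2\rho'+s\phi'+\frac12su'\phi$ and (\ref{est}). We also
used that multiplication by $s$ is uniformly bounded on the Sobolev space $H^{-1}$
in the variable $\omega t$. With (\ref{K}) we conclude that
\begin{equation}
K_N^{-1}\,\xi^\dagger\mathcal M\xi\to c^2|\vec p\times\vec\xi\,|^2~.
\end{equation}
The eigenvalues of this form are $c^2p^2$, $c^2p^2$ and $0$. On the plane
$\xi_3=0$ they are $c^2p^2$ and $c^2p_3^2$. This proves (ii).

\medskip

The same reduction shows how these modes act on the brane. A slowly varying
current couples to $\av{A_i}$ at $z=1$, and $\av\Psi|_{z=1}\to b_*/12\neq0$. The
leading response is therefore proportional to
\begin{equation}
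\av\Psi^2\big|_{z=1}\,\big(\mathcal M(\vec p\,)-K_NE^2\big)^{-1}~.
\end{equation}
It has a massless pole. For static currents it scales as $1/p^2$, as a 4D
long-range interaction does. A static charge, in contrast, couples to $\xi$ only
at order $|\vec p\,|$. Its potential stays bounded as $\vec p\to0$, so there is no
Coulomb law. The effect of the wave resembles that of the tuned negative brane
mass of \cite{Mass}, but here it is produced by the metric, the action stays gauge
invariant, and only spatial components are affected. The outcome is a counterpart
of the Lorentz-violating electrodynamics of \cite{LV}, where the spatial
components are massive and the Coulomb law survives.

The result has clear limits. The lack of a Coulomb law means that these modes are
not yet the photon of the Standard Model. The amplitude must be tuned: for large
$N$ and $b$ in a fixed bounded range, the invertibility found above excludes all
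modes with small $E$ and $\vec p$ unless some $u_i$ has amplitude $b_N$. We have
not estimated how large $N$ must be, and the proof does not cover the value
$\omega\approx3.38$ used in \cite{GMM}. The gauge field is a test field, so the
back-reaction conditions of \cite{End} are not addressed. Finally, we make no
claim of stability away from small $E$ and $\vec p$, where a periodic background
is expected to amplify some modes parametrically.

In summary, the time-averaged equation of the standing wave braneworld has no
normalizable vector zero mode, but the exact equations have such modes at a
critical amplitude. To our knowledge these are the first normalizable massless
vector modes derived for a minimally coupled 5D Maxwell field with an extra
dimension of infinite proper length.

\end{document}
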